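# Orthogonal Drawings of 4-Graphs with Area Below $n^2/10$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biedl and Schmidt showed that 3-connected graphs of maximum degree 4 can be drawn orthogonally in area $\frac{9}{16}n^2+O(n)$. Without the connectivity assumption, the best known bound is about $0.76n^2$. We show that area less than $\frac1{10}n^2$ suffices for all sufficiently large graphs of maximum degree 4, with at most four bends per edge. This is within a factor 1.68 of optimal. The proof has two parts. First, every such graph has a drawing of width $0.3197n$ whose height exceeds the cutwidth by only $o(n)$. Second, the cutwidth is at most $0.3126n$, which improves the recent bound $n/3+o(n)$ of Gaspers.

## 1 Introduction

In an *orthogonal drawing* of a graph, the vertices are distinct grid points and the edges are paths along grid lines. Edges may cross, but they may not overlap, pass through a vertex, or meet at a bend. Only *4-graphs*, the graphs of maximum degree at most 4, have such drawings. As in [2], the *width* $W$ and the *height* $H$ count the columns and rows that the drawing uses, and the *area* is $WH$.

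Valiant [19] proved that the worst-case area for $n$ vertices is $\Theta(n^2)$. The leading constant was lowered from 4 by Schäffter [16] to 1 by Biedl and Kant [1], and then to about $0.76$ by Papakostas and Tollis [13]. Biedl and Schmidt [2] reached $\frac9{16}\approx0.56$ for 3-connected graphs and asked whether $0.76$ can be beaten for 2-connected ones. We know of no later improvement.

*Our results:* We lower the constant to less than $0.1$ for all 4-graphs (Theorem 8), which in particular answers this question. The algorithms of [2, 13] add vertices in a suitable order and let pairs of them share a grid line. We instead choose the horizontal and vertical positions independently. Horizontal positions come from an arbitrary vertex order. Vertical positions come from random labels on the edges, and each vertex is placed at a median of its four edges. The height then exceeds the largest cut of the order by only $o(n)$, and the width is less than $0.3197n$ (Theorem 5). With an optimal order, the height is within $o(n)$ of the minimum for the given graph. A simple order gives area $0.1023n^2$ in expected linear time. To get below $0.1n^2$ we prove a new bound on cutwidth (Lemma 7).

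We do not determine the optimal constant. A known expansion bound shows that it is at least $0.0597$ (Proposition 9). Our bounds are asymptotic, and the threshold on $n$ is far too large for practical use.

Our labels are a variant of the Gaussian waves used on graphs of large girth by Csóka, Gerencsér, Harangi and Virág [5] and by Lyons [9]. Lichev and Mitsche [8] combined such waves with local improvements to bisect random cubic graphs. The closest work is by Gaspers [6], who swept a threshold through Gaussian vertex labels in arbitrary graphs of bounded degree. For 4-graphs he bounded the cutwidth and the bisection width by $n/3+o(n)$, improving the bisection bound $0.4n+o(n)$ of Monien and Preis [12]. Lemma 7 improves both of these bounds of Gaspers. We credit further tools where we use them.

## 2 Preliminaries

All graphs are simple. For $G=(V,E)$ and $S\subseteq V$, let $\bar S=V\setminus S$, and let $\partial(S)$ be the number of edges between $S$ and $\bar S$. The *width* of a vertex order is the maximum of $\partial(S)$ over its prefixes $S$. The *cutwidth* $\mathrm{cw}(G)$ is the least width of an order. The following argument goes back to Thompson [18].

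**Observation 1.** *Every orthogonal drawing of $G$ has $W,H\ge \mathrm{cw}(G)-1$.*

*Proof.* Sort the vertices by column, breaking ties by row. Each prefix is cut off by a curve that runs vertically between columns, except for one horizontal step of length 1. This curve crosses at most $H+1$ unit segments of the drawing. The argument for $W$ is symmetric. ∎

### 2.1 Reducing to 4-regular graphs

**Lemma 2.** *A 4-graph with an order of width $w$ is a subgraph of a 4-regular graph that has $n+O(\sqrt n)$ vertices and an order of width $w+O(\sqrt n)$.*

*Proof.* Cut the order into pieces of at most $\lceil\sqrt n\rceil$ vertices, using $O(\sqrt n)$ pieces. Within each piece, join non-adjacent vertices of degree less than 4 for as long as possible. The deficient vertices left in a piece form a clique, so there are at most four of them. Thus $O(\sqrt n)$ edge-ends are still missing, and their number is even. Pair them up. For each pair, add a copy of $K_5$ minus an edge and attach its two vertices of degree 3 to the two missing ends. Put the new vertices last in the order. A prefix splits at most one piece, so the width grows by $O(\sqrt n)$. ∎

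From now on $G$ is 4-regular.

### 2.2 Gaussian labels

Fix a large integer $R$. We write $\delta_R$ for any quantity that depends only on $R$ and tends to 0 as $R\to\infty$.

Let $o$ be a vertex or an edge, and consider the following random walk. Its first step is uniform among the four edges leaving $o$ if $o$ is a vertex, and among the two orientations of $o$ if $o$ is an edge. Each later step is uniform among the three edges other than the one just used. The number of steps is uniform in $\{1,\dots,R\}$. Let $\mu_o$ be the distribution of its last vertex. With independent standard normal variables $Z_u$, the *label* of $o$ is

$$\xi_o=\sum_{u\in V}\sqrt{\mu_o(u)}\,Z_u .$$

Every label is standard normal, and each $Z_u$ affects a number of labels that is bounded in terms of $R$.

A *covering map* $\psi:G'\to G$ is a surjective homomorphism that is bijective on the edges at each vertex. The infinite 4-regular tree covers every component of $G$.

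**Lemma 3.**

1. *If $\psi:G'\to G$ is a covering map, then $\mathrm{Cov}(\xi_{\psi(o)},\xi_{\psi(o')})\ge \mathrm{Cov}(\xi_o,\xi_{o'})$ for all vertices or edges $o,o'$ of $G'$.*
2. *In the infinite 4-regular tree, as $R\to\infty$, the covariance for adjacent vertices tends to $\sqrt3/2$. For two edges at distance $\ell$ in the line graph it tends to $r_\ell=3^{-\ell/2}(1+\ell/\sqrt3)$.*

*Proof.* The covariance of $\xi_o$ and $\xi_{o'}$ is $\sum_u\sqrt{\mu_o(u)\mu_{o'}(u)}$. The distribution $\mu_{\psi(o)}$ is the image of $\mu_o$ under $\psi$. So (1) follows from the Cauchy–Schwarz inequality on each fibre of $\psi$.

In the tree, a vertex at distance $d\in\{1,\dots,R\}$ from a vertex $v$ has $\mu_v$-mass $1/(4R\,3^{d-1})$. This gives covariance $(1-1/R)\sqrt3/2$ for adjacent vertices. A vertex at distance $d<R$ from the nearer end of an edge $e$ has $\mu_e$-mass $1/(2R\,3^d)$. For two edges at distance $\ell$, take the shortest path containing both, and group the vertices of the tree by their nearest vertex on this path. Up to $O(1/R)$, each of the two ends contributes $\frac12 3^{-\ell/2}$, and each of the $\ell$ inner vertices contributes $\frac13 3^{-(\ell-1)/2}$. ∎

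We abbreviate $r=r_1=(1+\sqrt3)/3=0.91068\ldots$

We use Plackett's identity [14] in the following form. Let $(X_i)$ be a non-degenerate centred Gaussian vector with unit variances and correlations $\rho_{ij}$. Put $a_i=\mathbf 1[X_i>t]$. For any function $f$ on $\{0,1\}^N$,

$$\frac{\partial\,\mathbb E f(a)}{\partial\rho_{ij}}=\frac{e^{-t^2/(1+\rho_{ij})}}{2\pi\sqrt{1-\rho_{ij}^2}}\;\mathbb E\big[\Delta_i\Delta_jf(a)\,\big|\,X_i=X_j=t\big],\tag{1}$$

where $\Delta_i$ is the difference operator in coordinate $i$. Call $f$ *submodular* if $\Delta_i\Delta_jf\le0$ for all $i\ne j$. For such $f$, raising correlations cannot raise $\mathbb Ef(a)$. This is a version of Slepian's inequality [17], and by continuity it also holds for degenerate vectors.

A *colouring* is a map $a:E\to\{0,1\}$. If $j$ of the edges at $v$ have colour 1, put $s_v(a)=\min(j,4-j)$. Let $a^t$ be the random colouring $a^t(e)=\mathbf 1[\xi_e>t]$. Define

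$$\kappa=\frac6{\pi^2}\int_0^{\arccos r}\arccos\frac{\cos\theta}{1+2\cos\theta}\,d\theta .$$

**Lemma 4.** *We have $\kappa<0.3197$. Moreover, for every real $t$:*

1. *$t$ separates the labels of two adjacent vertices with probability at most $\frac16+\delta_R$;*
2. *$\mathbb E\,s_v(a^t)\le\kappa+\delta_R$ for every vertex $v$.*

*Proof.* Apply (1) to $f=|a_1-a_2|$ and integrate from correlation $\rho$ to 1. This shows that any threshold separates two standard normals of correlation $\rho$ with probability at most $\frac1\pi\arccos\rho$. Lemma 3 now gives the first item.

For $f=s_v$, the difference $\Delta_i\Delta_jf$ is $-2$ if the other two colours differ, and 0 otherwise. So $f$ is submodular, and by Lemma 3 we may assume that all six correlations equal $r-\delta_R$. Suppose they all equal $\rho$, and condition on two of the variables being $t$. The other two then have equal means, equal variances and correlation $\rho/(1+2\rho)$. Since $\mathbb Ef=0$ at $\rho=1$, identity (1) gives

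$$\mathbb Ef\le\int_{r-\delta_R}^1\frac{12}{2\pi\sqrt{1-\rho^2}}\cdot\frac1\pi\arccos\frac{\rho}{1+2\rho}\,d\rho=\kappa+\delta_R .$$

Finally, $\arccos$ is concave on $[0,1]$, and $\frac13-\frac{\cos\theta}{1+2\cos\theta}\le\frac{\theta^2}{6(1+2r)}$ for $0\le\theta\le\arccos r$. Taking the tangent at $\frac13$ bounds the integrand of $\kappa$ by $1.23096+0.0627\,\theta^2$. With $\arccos r<0.42587$ we get $\kappa<0.31968$. ∎

We also use McDiarmid's inequality [11]. Suppose $Y$ is a function of $O(n)$ independent random variables, and changing one of them changes $Y$ by $O(1)$. Then $|Y-\mathbb EY|\le n^{2/3}$ except with probability $e^{-\Omega(n^{1/3})}$. We call such a $Y$ *concentrated*. Throughout, $R$ and a second parameter $k$ are fixed before $n$ grows. Let $-\infty=t_0<t_1<\dots<t_k=\infty$ split the standard normal distribution into $k$ equal parts.

## 3 Constructing the drawings

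### 3.1 A simple algorithm

**Theorem 5.** *Let $\varepsilon>0$ and let $n$ be sufficiently large. A 4-graph with $n$ vertices and an order of width $w$ has an orthogonal drawing with width at most $(\kappa+\varepsilon)n$, height at most $w+\varepsilon n$, and at most four bends per edge.*

*Proof.* By Lemma 2 we may assume that $G$ is 4-regular. Cut the order into blocks $V_1,\dots,V_k$ of at most $\lceil n/k\rceil$ consecutive vertices. Each block gets a vertical *slab* of the drawing, in this order. Each slab consists of a left, a middle and a right *lane* of columns. The *span* of an edge between $V_i$ and $V_{i'}$, where $i\le i'$, is the closed interval $[i,i']$.

As in channel routing [7], we use that a family of intervals can be split into $d$ classes of pairwise disjoint intervals if no point lies in more than $d$ of them.

*Rows for edges:* From bottom to top, the drawing consists of $k$ *bands*, and each band consists of $k$ *channels* of rows. Edge $e$ goes to band $j$ if $t_{j-1}<\xi_e\le t_j$. There it picks a channel uniformly and independently. In each channel, assign the edges to as few rows as possible so that edges in the same row have disjoint spans. Adjacent edges thus get different rows.

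*Rows for vertices:* Let $e_1,\dots,e_4$ be the edges at $v$, from bottom to top. If $e_2$ and $e_3$ are in the same channel, insert a private row for $v$ between their rows. All other vertices use extra rows at the top of the channel of their edge $e_2$. We add just enough of these that vertices of the same block get different rows. In both cases $v$ is in the channel of $e_2$, above $e_1,e_2$ and below $e_3,e_4$.

*Columns:* Using three fair coins, $v$ gives its bottom port to $e_1$ or $e_2$, its top port to $e_3$ or $e_4$, and its left and right ports to the two remaining edges. Each edge $e$ at $v$ needs a vertical *leg* from the row of $v$ to the row of $e$, in the slab of $v$. The legs for the top and bottom ports form a single segment in the middle lane. The other two legs go to the left and the right lane, according to their ports. In each lane, assign the segments to as few columns as possible so that segments in the same column meet no common band.

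*Connecting the parts:* Place $v$ where its row meets its middle segment, and join it horizontally to its left and right legs; see Figure 1. Join the two legs of each edge along the row of that edge. These two legs meet a common band, so they are in different columns.

```
   e4 ─────────┐
   e3 ────┐    │
          └────v────┐
               │    └──── e2
   e1 ─────────┘
```
*Figure 1: A vertex with its four legs in the three lanes of its slab.*

Horizontal segments in a common row occupy disjoint sets of slabs, except for the two at one vertex. Vertical segments in a common column occupy disjoint sets of bands. Every vertex and every bend lies on both a horizontal and a vertical segment of its own, so no other segment passes through it. If an edge crosses itself, we cut out the loop. The result is an orthogonal drawing with at most four bends per edge.

*The height:* At most $w+4\lceil n/k\rceil$ spans contain a given index $i$. Each edge is in a given channel with probability $1/k^2$. A vertex is in a given channel with probability at most $4/k^2$, and it has two edges in a common channel with probability at most $6/k$. The corresponding counts are concentrated. Summing over the $k^2$ channels, with high probability we use

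- at most $w+4n/k+o(n)$ rows for edges,
- at most $4n/k+o(n)$ shared rows for vertices, and
- at most $6n/k+o(n)$ private rows.

Hence $H\le w+14n/k+o(n)$.

*The width:* Fix a band $j$ and a vertex $v$. Suppose no edge at $v$ is in band $j$. Since $v$ is in the band of $e_2$, exactly $s_v(a^{t_j})$ of its legs meet band $j$. The opposite case has probability at most $4/k$. By Lemma 4, the expected number of legs of $v$ that meet band $j$ is therefore at most $\kappa'=\kappa+\delta_R+16/k$.

Independently of the labels, each leg goes to the left, middle and right lane with probabilities $\frac14,\frac12,\frac14$. The number of legs in a given lane that meet a given band is concentrated. So with high probability the three lanes of $V_i$ need at most $\frac14\kappa'|V_i|$, $\frac12\kappa'|V_i|$ and $\frac14\kappa'|V_i|$ columns, up to $o(n)$. Hence $W\le\kappa'n+o(n)$.

Choosing $R$ and $k$ large completes the proof. ∎

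For fixed $\varepsilon$, each label is a sum of boundedly many terms, and the intervals have boundedly many distinct endpoints. So the construction takes expected linear time, counting arithmetic operations and Gaussian samples at unit cost. The labels also provide an order.

**Corollary 6.** *Every sufficiently large 4-graph has an orthogonal drawing of area at most $0.1023n^2$, and one can be found in expected linear time.*

*Proof.* Sort the vertices by the band of their edge $e_2$. Let $S$ be the set of vertices for which this band is higher than $j$. Give colour 1 to the vertices of $S$ and colour 0 to the others. Then $v$ disagrees with exactly $s_v(a^{t_j})$ of its edges under $a^{t_j}$. Every edge leaving $S$ disagrees with one of its ends, so $\partial(S)\le\sum_vs_v(a^{t_j})$.

With high probability these sums are at most $(\kappa+\delta_R)n+o(n)$, and each band receives at most $4n/k+o(n)$ vertices. So the order has width at most $(\kappa+\delta_R+16/k)n+o(n)$. Apply Theorem 5 with fresh labels, and note that $\kappa^2<0.1023$. ∎

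### 3.2 Improvement via better orders

Theorem 5 accepts any order, even one that is not defined by a local rule. This lets us reduce the height further.

**Lemma 7.** *Every 4-graph satisfies $\mathrm{cw}(G)\le(\kappa-0.0071)n+o(n)$. In particular, $\mathrm{cw}(G)\le0.3126n$ for large $n$.*

The proof occupies Section 4. Since $\kappa<0.3197$ and $0.3197\cdot0.3126<0.1$, Theorem 5 and Lemma 7 give our main result.

**Theorem 8.** *Every sufficiently large 4-graph has an orthogonal drawing with width at most $0.3197n$, height at most $0.3126n$, and at most four bends per edge. Its area is less than $\frac1{10}n^2$.*

Little room is left for improvement, even for 3-connected graphs.

**Proposition 9.** *For all large even $n$, some 3-connected 4-regular graph needs area at least $0.0597n^2$.*

*Proof.* Manurangsi [10, Theorem 1] proved that a random 4-regular graph asymptotically almost surely has $\partial(S)\ge0.489|S|$ for all $S$ with $|S|\le n/2$. Such a graph is also asymptotically almost surely 4-connected; see [20]. Its cutwidth is at least $0.2445n$, and Observation 1 applies. ∎

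## 4 Proof of Lemma 7

By Lemma 2 we may assume that $G$ is 4-regular. We identify vertex sets with their indicator functions. Given a set $S$ and a colouring $a$, call an edge $e=uv$ *wrong* if $S(u)=S(v)\neq a(e)$. Let $\omega(S,a)$ be the number of wrong edges. Considering each edge separately gives

$$\sum_{v}\sum_{e\ni v}|S(v)-a(e)|=\partial(S)+2\,\omega(S,a).\tag{2}$$

The proof of Corollary 6 in effect charged 2 for each wrong edge. We show that $\frac13$ is enough. Define

$$F_G(a)=\min_{S\subseteq V}\Big(\partial(S)+\tfrac13\,\omega(S,a)\Big).$$

We first bound the cutwidth by $\mathbb EF_G(a^0)$, up to a small error. We then show that graphs of large girth are the worst case for this expectation, and estimate it for them.

### 4.1 From cuts to an order

The first lemma combines the uncrossing argument of Bienstock and Seymour [4] with the idea behind the blockages of [3].

**Lemma 10.** *Suppose a set $S$ can be turned into $\bar S$ by adding or removing one vertex at a time, so that every set on the way, including $S$, has $\partial\le w$. Then $\mathrm{cw}(G)\le w$.*

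*Proof.* Call a sequence $A_0,\dots,A_N$ *admissible* if $\partial(A_i)\le w$ and $|A_i\setminus A_{i-1}|\le1$ throughout. In this case write $A_0\to A_N$. The relation is transitive, and $A\to B$ implies $\bar B\to\bar A$. Also $A\to B$ holds whenever $A\supseteq B$ and both sets have $\partial\le w$. By assumption, $S\to\bar S\to S$.

Let $A\subseteq S$ be inclusion-minimal with $A\to S$. Then $A\to S\to\bar S\to\bar A$. So for some $N$ there are admissible sequences $A_0,\dots,A_N$ with $A_0\subseteq A$ and $A_N\supseteq\bar A$. For this $N$, choose one that minimises $\sum\partial(A_i)$, and subject to this $\sum|A_i|$.

Let $1\le i\le N$. We have $\partial(A_{i-1}\cup A_i)\ge\partial(A_i)$, since otherwise we could replace $A_i$ by the union. By submodularity of $\partial$, it follows that $\partial(A_{i-1}\cap A_i)\le\partial(A_{i-1})$. So we may replace $A_{i-1}$ by the intersection, and minimality forces $A_{i-1}\subseteq A_i$.

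Now $A_0\to A_N\to\bar S\to S$ and $\overline{A_N}\to\overline{A_0}\to\bar S\to S$. Both $A_0$ and $\overline{A_N}$ are subsets of $A$, so both equal $A$. They are disjoint, so $A=\emptyset$. The sequence therefore grows from $\emptyset$ to $V$ by at most one vertex per step, and it defines the required order. ∎

**Lemma 11.** *For fixed $R$ we have $\mathrm{cw}(G)\le\mathbb EF_G(a^0)+\delta_Rn+o(n)$.*

*Proof.* Let $\xi,\xi'$ be independent copies of the edge labels. For $0\le i\le k$ define

$$b_i(e)=\mathbf 1\big[\xi_e\cos(i\pi/k)+\xi'_e\sin(i\pi/k)>0\big].$$

Each $b_i$ has the distribution of $a^0$, and $b_k=1-b_0$ almost surely. The colourings $b_i$ and $b_{i+1}$ differ on $2n/k$ edges in expectation.

For $c\in\{0,\dots,2n\}$ let $\phi_c(a)=\min\{\omega(S,a):\partial(S)\le c\}$. Recolouring one edge changes $\phi_c$ and $F_G$ by at most 1. So $F_G(b_0)$, all the $\phi_c(b_i)$, and the numbers of edges on which consecutive $b_i$ differ are concentrated. Fix an outcome in which all of them are within $n^{2/3}$ of their means.

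Let $S_0$ attain $F_G(b_0)$, and put $c=\partial(S_0)$ and $\omega_0=\omega(S_0,b_0)$. Since $\phi_c(b_i)\le\phi_c(b_0)+2n^{2/3}$, there are sets $S_i$ with

$$\partial(S_i)\le c,\qquad \omega(S_i,b_i)\le\omega_0+2n^{2/3}.$$

We may take $S_k=\overline{S_0}$.

It remains to pass from $P=S_i$ to $Q=S_{i+1}$. Draw fresh labels for the vertices. For $0\le j\le k$, let $T_j$ agree with $Q$ on the vertices with label at most $t_j$, and with $P$ on the others. Thus $T_0=P$ and $T_k=Q$. There are three kinds of edges.

1. At most one end lies in $P\triangle Q$. Then the edge is cut by $T_j$ with probability $(1-\frac jk)\mathbf 1[\text{cut by }P]+\frac jk\mathbf 1[\text{cut by }Q]$.
2. Both ends lie in $P\triangle Q$, and $P$ cuts the edge. Then so does $Q$, and the same expression, now equal to 1, is an upper bound.
3. Both ends lie in $P\setminus Q$, or both lie in $Q\setminus P$. By Lemma 4, the edge is cut with probability at most $\frac16+\delta_R$.

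Edges of the first two kinds contribute at most $c$ to $\mathbb E\,\partial(T_j)$. Under $b_i$, an edge of the third kind is wrong for $P$ or for $Q$. So the number of these edges is at most

$$\omega(P,b_i)+\omega(Q,b_i)\le2\omega_0+2n/k+o(n).$$

By concentration we can choose the vertex labels so that, for all $j$,

$$\partial(T_j)\le c+\tfrac13\omega_0+\delta_Rn+n/k+o(n)\qquad\text{and}\qquad|T_j\triangle T_{j+1}|\le n/k+o(n).$$

Going from $T_j$ to $T_{j+1}$ one vertex at a time adds at most $4n/k+o(n)$ to the cut. We have $c+\frac13\omega_0=F_G(b_0)\le\mathbb EF_G(a^0)+o(n)$. The claim follows from Lemma 10 with $k=R$. ∎

### 4.2 Passing to large girth

The next step uses a zero-temperature form of Ruozzi's comparison between a graph and its covers [15].

**Lemma 12.** *If $\psi:G'\to G$ is a covering map with fibres of size $m$, then $m\,\mathbb EF_G(a^0)\le\mathbb EF_{G'}(a^0)$. Here each graph uses its own labels.*

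*Proof.* By (2),

$$F_G(a)=\min_S\Big(\tfrac56\sum_{uv\in E}|S(u)-S(v)|+\tfrac16\sum_v\sum_{e\ni v}|S(v)-a(e)|\Big).$$

The expression in parentheses is submodular in $(S,a)$ jointly. Minimising over some of the variables preserves submodularity. So $F_G$ is submodular, and so is $F_{G'}$.

Given a vertex set $S'$ of $G'$, let $y(v)$ be the fraction of $\psi^{-1}(v)$ that lies in $S'$. Put $S=\{v:y(v)>U\}$, with $U$ uniform in $[0,1]$. Then $\mathbb E|S(u)-S(v)|=|y(u)-y(v)|$, which is at most the fraction of lifts of $uv$ cut by $S'$. Likewise $\mathbb E|S(v)-a(e)|=|y(v)-a(e)|$ is the average of the corresponding terms in $G'$ for the colouring $a\circ\psi$. Hence $mF_G(a)\le F_{G'}(a\circ\psi)$.

By Lemma 3, the labels pulled back from $G$ have correlations at least as large as those of the labels of $G'$. Slepian's inequality for $F_{G'}$ completes the proof. ∎

Finite covers of arbitrarily large girth exist. Indeed, take the vertex set $V\times\mathbb Z_2^E$, and join $(u,x)$ to $(v,x+\mathbf 1_{uv})$ for every edge $uv$. A cycle in this cover projects to a closed non-backtracking walk that uses every edge an even number of times. So the girth at least doubles, and we can iterate.

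### 4.3 Graphs of large girth

Lemma 7 now follows from Lemmas 11 and 12 and the next lemma, by taking $R$ large.

**Lemma 13.** *If $G$ has girth greater than $2R+10$, then $\mathbb EF_G(a^0)\le(\kappa-0.0071+\delta_R)n$.*

*Proof.* Call an edge *flippable* in a colouring $a$ if, at each of its ends, its colour differs from the majority colour of the other three edges. A *conflict* is a pair of adjacent flippable edges of different colours.

Discard one edge of every conflict, let $E^*$ be the set of remaining flippable edges, and recolour them to obtain $a^*$. At any vertex $v$, the edges of $E^*$ all have the same colour in $a$. If there are any, at most two edges at $v$ have that colour. So each recoloured edge lowers $s_v$ by 1 at both of its ends.

Let $S$ give each vertex a majority colour of its edges in $a^*$. By (2),

$$\partial(S)+2\,\omega(S,a^*)=\sum_vs_v(a^*)=\sum_vs_v(a)-2|E^*|.$$

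Since $\omega(S,a)\le\omega(S,a^*)+|E^*|$, we obtain $F_G(a)\le\sum_vs_v(a)-\frac53|E^*|$.

Now take $a=a^0$. Whether an edge is flippable, or a pair is a conflict, depends only on the signs of a few nearby labels. By the girth assumption, these labels are distributed as in the tree. Up to an error $\delta_R$, we may therefore compute with the limiting covariances $r_\ell$ of Lemma 3. In this limit, let $p$ be the probability that an edge is flippable, and let $q$ be the expected number of conflicts at a vertex. By Lemma 4,

$$\mathbb EF_G(a^0)\le\big(\kappa-\tfrac53(2p-q)+\delta_R\big)n .$$

We show that $p>0.00258$ and $q<0.0009$. This suffices, because $\frac53(0.00516-0.0009)=0.0071$.

*Medians:* Let $e=uv$. Let $m_u$ be the mean of the labels of the other three edges at $u$, and write their median as $m_u-\eta_u$. Define $m_v$ and $\eta_v$ likewise. We have $\mathrm{Var}\,m_u=(1+2r)/3$, $\mathrm{Cov}(m_u,m_v)=r_2$ and $\mathrm{Cov}(m_u,\xi_e)=r$. Substituting the values of $r$ and $r_2$ gives

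$$m_u+m_v=2r\,\xi_e\ \text{ almost surely},\qquad \mathrm{Var}(m_u-m_v)=\tfrac49.\tag{3}$$

The variable $\eta_u$ is a function of the differences between the three labels at $u$. By symmetry, these differences are uncorrelated with $m_u$, with $\xi_e$, and with all labels on $v$'s side of $e$. So $\eta_u$ is independent of all these variables.

In polar coordinates, the three deviations from $m_u$ are $\sqrt{2(1-r)/3}\,\varrho\cos(\alpha+2\pi i/3)$ for $i=0,1,2$. Here $\varrho$ is the length of a planar standard Gaussian vector, and $\alpha$ is an independent uniform angle. So $\eta_u$ is distributed as $\sqrt{2(1-r)/3}\,\varrho\sin\vartheta$, with $\vartheta$ uniform in $[-\frac\pi6,\frac\pi6]$. It is symmetric. Using $\mathbb E\varrho^2=2$ and $\mathbb E\varrho^4=8$, we get

$$\mathbb E\eta_u^2=\tfrac43(1-r)\Big(\tfrac12-\tfrac{3\sqrt3}{4\pi}\Big)=0.010301\ldots,$$

$$\mathbb E\eta_u^4=\tfrac{32}9(1-r)^2\Big(\tfrac38-\tfrac{21\sqrt3}{32\pi}\Big)=0.0003741\ldots$$

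Let $L$ and $M$ be the sum and the difference of two independent copies of $\eta_u$. They have the same distribution, and

$$0.02060<\mathbb EL^2<0.02061,\qquad \mathbb EL^4<0.001386,\qquad \mathbb EL^2M^2<0.000537 .$$

*Flippable edges:* Put $X=m_u+m_v$, $Y=m_u-m_v$, $L=\eta_u+\eta_v$ and $M=\eta_u-\eta_v$. By (3), $X$ and $Y$ are independent with variances $4r^2$ and $\frac49$. They are also independent of $(L,M)$. Their joint density is at least

$$\frac3{8\pi r}\Big(1-\frac{X^2}{8r^2}-\frac{9Y^2}8\Big).$$

The edge $e$ is flippable with colour 1 if $\xi_e>0$ and both medians are negative. This means that $X>0$ and $|Y-M|<L-X$. For $L>0$ this region is a triangle of area $L^2$. The integrals of $X^2$ and $Y^2$ over it are $L^4/6$ and $L^2M^2+L^4/6$. The second colour contributes a factor 2, and the restriction to $L>0$ a factor $\frac12$. Therefore

$$p\ge\frac3{8\pi r}\,\mathbb E\Big[L^2-\Big(\frac1{48r^2}+\frac3{16}\Big)L^4-\frac98L^2M^2\Big]>0.131\cdot0.0197>0.00258 .$$

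*Conflicts:* Let $e_1,\dots,e_4$ be the edges at $v$, now in arbitrary order. We bound the probability that $e_1$ is flippable with colour 1 and $e_2$ is flippable with colour 0. There are 12 such ordered pairs. Put $x=\xi_{e_1}$, $y=-\xi_{e_2}$ and $z=\xi_{e_3}+\xi_{e_4}$.

By (3), the means at the far ends of $e_1$ and $e_2$ are $2rx+(y-z)/3$ and $-2ry-(x+z)/3$. Let $\eta_1,\eta_2$ be the corresponding differences between mean and median. They are independent of each other and of $(x,y,z)$. We need $x,y>0$, a negative median at the far end of $e_1$, and a positive one at the far end of $e_2$. The last two conditions read

$$2rx+\frac y3-\eta_1<\frac z3<-2ry-\frac x3-\eta_2 .$$

Put $M=\eta_1-\eta_2$ and $\beta=2r+\frac13$. Then $z$ lies in an interval of length $3\,(M-\beta(x+y))_+$. So the admissible triples $(x,y,z)$ form a set of volume $M_+^3/(2\beta^2)$.

The covariance matrix of $(x,y,z)$ has determinant $2(1-r)^2(1+3r)=\frac29(2-\sqrt3)$, so their density is less than $0.26021$. By symmetry and the Cauchy–Schwarz inequality,

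$$\mathbb EM_+^3\le\tfrac12\sqrt{\mathbb EL^2\,\mathbb EL^4}<0.002673 .$$

With $2\beta^2>9.285$ we conclude that

$$q<12\cdot0.26021\cdot0.002673/9.285<0.0009 .$$

This proves the lemma, and with it Lemma 7 and Theorem 8. ∎

## 5 Conclusion

We have shown that the leading constant for the worst-case area of orthogonal drawings lies between $0.0597$ and $0.1$, with or without a connectivity assumption. We have also shown that every 4-graph has a drawing of linear width whose height is within $o(n)$ of its minimum. The following questions remain open.

- What is the optimal constant? Let $\gamma$ be the limit superior of $\mathrm{cw}(G)/n$ over all 4-graphs, so that $0.2445\le\gamma\le0.3126$. By Observation 1 and Theorem 5, the constant lies between $\gamma^2$ and $\kappa\gamma$. These two values differ by a factor less than $1.31$. We conjecture that $\gamma^2$ is the truth.
- Can the order of Lemma 7 be found in linear time? Our linear-time bound is only the $0.1023n^2$ of Corollary 6.
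- Can the same area be achieved with two bends per edge, or by a method that is effective for graphs of moderate size?
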